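# Weyl modules and $q$-Whittaker functions without geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Finkelberg proved that the characters of global Weyl modules are eigenfunctions of the $q$-Toda system of Etingof and Sevostyanov. Their proof rests on the singularities and cohomology of spaces of quasi-maps. We give a short proof by formal power series: the Toda eigenfunctions and the level one Demazure characters satisfy the same orthogonality relations. The argument is uniform in the root system, so it includes the twisted version for non-simply-laced types. It also gives the uniqueness of the eigenfunction, which Braverman and Finkelberg conjectured.

## 1. Introduction

### 1.1. The theorem

Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$. The semisimple case follows by taking products. We use the standard notation $P\supset P_+$, $Q\supset Q_+$, $\alpha_i$, $\rho$, $W$, $w_0$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$, and put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. The group algebra $\mathbb C[P]$ has basis $z^\nu$, and $\chi_\lambda$ is the irreducible character of highest weight $\lambda$.

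Normalize the invariant form so that short roots have $|\alpha|^2=2$. Put $d_\alpha=|\alpha|^2/2$, $q_\alpha=q^{d_\alpha}$ and $q_i=q_{\alpha_i}$. If $\mathfrak g$ is simply laced, every $q_\alpha$ equals $q$. Set
$$(y;q)_n=\prod_{k=0}^{n-1}(1-q^ky),\qquad (q)_\lambda=\prod_i(q_i;q_i)_{\lambda_i}\quad(\lambda\in P_+).$$

For $\beta=\sum b_i\alpha_i$ write $x^\beta=\prod x_i^{b_i}$. The substitution $x=q^\lambda$ means $x^\beta=q^{(\lambda,\beta)}$, that is, $x_i=q_i^{\lambda_i}$.

The $q$-Toda system [E, Se] assigns to each $f\in\mathbb C[P]^W$ a difference operator
$$M_f=\sum_{\nu\in P}m^f_\nu(x)\,T_\nu,\qquad m_\nu^f\in\mathbb C(q)[x_1,\dots,x_r].$$
The sum is finite, and $T_\nu$ is the shift $\lambda\mapsto\lambda+\nu$. We use the normalization of [BF1, §4], which is fixed by statement (A) in §2.

Let $\mathcal R=\mathbb C(q)[P]^W$. A *solution* is a family $(\phi_\lambda)_{\lambda\in P}$ of elements of an $\mathcal R$-module such that
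$$\sum_\nu m^f_\nu(q^\lambda)\,\phi_{\lambda+\nu}=f\,\phi_\lambda\qquad\text{for all }f\in\mathbb C[P]^W,\ \lambda\in P.\tag{1}$$
For $\mathfrak{sl}_2$ the basic equation is $\phi_{n-1}+(1-q^{n+1})\phi_{n+1}=(z+z^{-1})\phi_n$.

Suppose first that $\mathfrak g$ is simply laced, and let $\lambda\in P_+$. The global Weyl module $\mathcal W(\lambda)$ is the maximal $\mathfrak g$-integrable quotient of $\operatorname{Ind}_{\mathfrak n[t]\oplus\mathfrak h}^{\mathfrak g[t]}\mathbb C_\lambda$. Its fibre $D(\lambda)$, the local Weyl module, is the quotient in which $t\mathfrak h[t]$ kills the generator. In characters, $q$ records the degree in $t$. If $\mathfrak g$ is not simply laced, the same symbols denote the Weyl modules of the twisted current algebra, as in [BF3]; the relevant affine algebra is given in §4.

**Theorem.**

1. *There is exactly one solution $\Psi_\lambda\in\mathbb C(q)[P]$ with $\Psi_0=1$ and $\Psi_\lambda=0$ for $\lambda\notin P_+$. It is $W$-invariant.*
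2. *For $\lambda\in P_+$,*
$$\operatorname{ch}\mathcal W(\lambda)=\Psi_\lambda,\qquad \operatorname{ch}D(\lambda)=(q)_\lambda\Psi_\lambda .$$
*In particular, $(q)_\lambda\Psi_\lambda$ is a finite $\mathbb Z_{\ge0}[q]$-linear combination of the $\chi_\mu$.*

### 1.2. Previous work

For simply laced $\mathfrak g$, existence and part 2 are the main theorem of Braverman and Finkelberg [BF1]. Their proof needs the companion paper [BF2]. That paper shows that zastava spaces are normal and Gorenstein with rational singularities, and that the characters of their coordinate rings obey the fermionic recursion. The proof then uses the canonical class of the quasi-map space, Kawamata–Viehweg vanishing, localization on the stack of stable maps, and a semi-infinite Borel–Weil theorem. The twisted case required a third paper [BF3]. Uniqueness is stated as a conjecture in both [BF1] and [BF3]. Labelle [L] has since given a shorter proof of a specialization of the recursion in [BF2], using Coulomb branches.

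Type $A$ was treated earlier by explicit formulas [GLO]. For the Toda system defined by double affine Hecke algebras, the analogous result follows from Sanderson [Sa], Ion [I] and Cherednik [C]. Di Francesco and Kedem [DK] obtain explicit Toda Hamiltonians for the classical types from Macdonald duality. In general type, Braverman and Finkelberg deduce that the two Toda systems agree from their theorem, and they ask for a more direct argument. As far as I know, their geometric proof has remained the only one that covers the Etingof–Sevostyanov operators in all types.

### 1.3. What is new, and what is quoted

What is new is the proof, which also yields uniqueness. It uses no result of [BF1, BF2, BF3], no Macdonald theory, and not Ion's theorem. We quote three results, stated precisely in §2 and §4:

- **(A)** the recursion for the power series eigenfunction of the $M_f$ [FFJMM];
- **(B)** the facts that $D(\lambda)$ is a Demazure module and that $\mathcal W(\lambda)$ is free over its highest weight algebra;
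- **(C)** the Demazure character formula.

The original proof also takes (A) and (B) as known, and (C) is a textbook result. Statement (A) concerns only the Toda operators, and (B) and (C) concern only the modules. The connection between the two sides is proved here in full.

There are two differences in scope. We use (B) for both formulas in part 2, whereas [BF1] needs it only for the second. We also do not reprove the geometric statements that [BF1] obtains along the way.

### 1.4. Plan

We work in the domain $\mathcal L=\mathbb C[P]((q))$, which contains $\mathbb C(q)[P]$. Put
$$\operatorname{Alt}(g)=\sum_{w\in W}(-1)^{\ell(w)}w(g),\qquad \Delta_\pm=\prod_{\alpha>0}(q_\alpha z^{\pm\alpha};q_\alpha)_\infty,\qquad \Delta=\operatorname{Alt}(z^\rho)\,\Delta_+\Delta_-.$$
Call $g$ *$\lambda$-orthogonal* if

- $g\in\chi_\lambda+\sum_{\mu<\lambda}\mathbb C(q)\chi_\mu$, and
- the coefficient of $z^{\mu+\rho}$ in $\Delta g$ is zero for every dominant $\mu<\lambda$.

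**There is at most one $\lambda$-orthogonal element.** Indeed, suppose two of them differ. Let $q^k\sum_{\mu<\lambda}c_\mu\chi_\mu$, with $c_\mu\in\mathbb C$, be the lowest term in $q$ of their difference. After multiplication by $\Delta$, the lowest term is $q^k\sum c_\mu\operatorname{Alt}(z^{\mu+\rho})$, by Weyl's formula. So every $c_\mu$ is zero, a contradiction.

We show in §§2–3 that $(q)_\lambda\Psi_\lambda$ is $\lambda$-orthogonal, and in §4 that $\operatorname{ch}D(\lambda)$ is.

## 2. The shape of the Toda operators

Let $\mathbb F$ be the fraction field of $\mathbb C(q)[P]$. Define $\mathbb F$-linear operators on $\mathbb F[[x_1,\dots,x_r]]$, term by term, by
$$T_\nu(x^\beta)=z^\nu q^{(\nu,\beta)}x^\beta,\qquad \Gamma(x^\beta)=q^{-|\beta|^2/2}z^{-\beta}x^\beta .$$
The first formula is the effect of $\lambda\mapsto\lambda+\nu$ on $z^\lambda q^{(\lambda,\beta)}$, with the factor $z^\lambda$ suppressed. Let
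$$E=\prod_i(q_ix_i;q_i)_\infty=\sum_{\beta\in Q_+}E_\beta x^\beta,\qquad E_\beta=\prod_i\frac1{(q_i^{-1};q_i^{-1})_{b_i}}\in\mathbb Z[[q]].$$

**(A)** ([FFJMM, Theorem 3.1 and §3], building on [E, Se].) *Let $J=\sum_{\beta\in Q_+}J_\beta x^\beta$ be the unique series with $J_0=1$ and*
$$J=E\cdot\Gamma J.\tag{2}$$
*Then $M_fJ=fJ$ for all $f\in\mathbb C[P]^W$.*

Coefficient by coefficient, (2) is the fermionic recursion of [FFJMM] with $q$ and $z$ inverted, as in [BF1, §4]. The series $J$ is the pairing of two Whittaker vectors in a Verma module of the quantum group. The centre gives $M_fJ=fJ$, and Drinfeld's Casimir element gives (2).

The next lemma comes from the fact that $M_f$ commutes with $E\Gamma$. This operator appears as a Dehn twist or discrete time evolution in [SS, DK].

**Lemma 1.**

(a) *If $\lambda_i<0\le\lambda_i+\nu_i$ for some $i$, then $m^f_\nu(q^\lambda)=0$.*

(b) *Let $f=\chi_\mu$. Then $m^f_\nu=0$ unless $w_0\mu\le\nu\le\mu$. Moreover $m^f_{w_0\mu}=1$ and $m^f_\mu=\prod_i(q_ix_i;q_i)_{\mu_i}$.*

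*Proof.* Write $m_\nu=m_\nu^f=\sum_\beta m_{\nu,\beta}x^\beta$. The constant term of $M_fJ=fJ$ gives $\sum_\nu m_{\nu,0}z^\nu=f$.

The operator $\Gamma$ commutes with $T_\nu$, and $\Gamma x^\beta\Gamma^{-1}=q^{-|\beta|^2/2}x^\beta T_{-\beta}$. Hence $N=\Gamma M_f\Gamma^{-1}$ is a finite sum $\sum n_\nu T_\nu$ with polynomial coefficients
$$n_\nu=\sum_{\beta\in Q_+}q^{-|\beta|^2/2}\,m_{\nu+\beta,\beta}\,x^\beta.\tag{3}$$
By (A),
$$(M_fE-EN)\,\Gamma J=M_fJ-E\,\Gamma M_fJ=fJ-fJ=0.$$
This forces $M_fE=EN$. Otherwise write the difference as $\sum_\beta x^\beta g_\beta(T)$, with Laurent polynomials $g_\beta$, and take $\beta$ minimal with $g_\beta\neq0$. Since $\Gamma J$ has constant term $1$, the coefficient of $x^\beta$ above would be $g_\beta(z)\ne0$.

Comparing coefficients of $T_\nu$ gives $m_\nu(x)E(q^\nu x)=E(x)n_\nu(x)$, that is,
$$m_\nu\prod_{i:\,\nu_i<0}\ \prod_{k=\nu_i+1}^{0}(1-q_i^kx_i)\;=\;n_\nu\prod_{i:\,\nu_i>0}\ \prod_{k=1}^{\nu_i}(1-q_i^kx_i).\tag{4}$$
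So $1-q_i^kx_i$ divides $m_\nu$ for $1\le k\le\nu_i$. Taking $k=-\lambda_i$ proves (a).

By (4), the finite sets $\{\nu:m_\nu\ne0\}$ and $\{\nu:n_\nu\neq0\}$ coincide. Call this set $S$.

- If $\nu$ is maximal in $S$, then (3) gives $n_\nu=m_{\nu,0}$.
- If $\nu$ is minimal in $S$, then $m_\nu=m_{\nu,0}$, because $m_{\nu,\beta}\neq0$ implies $n_{\nu-\beta}\ne0$.

In both cases $m_{\nu,0}\neq0$, so $z^\nu$ occurs in $f$. For $f=\chi_\mu$, every element of $S$ therefore lies between $w_0\mu$ and $\mu$. Both of these weights occur in $f$ with coefficient $1$, so $m_{w_0\mu}=n_\mu=1$. Now (4) gives $m_\mu$. ∎

**Lemma 2.**

(a) *There are elements $\Psi_\lambda\in\mathcal R$, for $\lambda\in P_+$, with*
$$(q)_\lambda\Psi_\lambda\in\chi_\lambda+\sum_{\mu<\lambda}\mathbb C(q)\chi_\mu,\tag{5}$$
*such that every solution vanishing outside $P_+$ satisfies $\phi_\lambda=\Psi_\lambda\phi_0$.*

(b) *Every solution satisfies $\phi_{-\rho-\mu}\in\mathcal R\,\phi_{-\rho}$ for all $\mu\in P_+$.*

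*Proof.* (a) By Lemma 1(b), equation (1) for $f=\chi_\lambda$ at the point $0$ reads
$$(q)_\lambda\phi_\lambda+\sum_{\nu\in P_+,\ \nu<\lambda}m^f_\nu(q^0)\,\phi_\nu=\chi_\lambda\phi_0 .$$
Define $\Psi_\lambda$ by this recursion, starting from $\Psi_0=1$.

(b) Take $f=\chi_{-w_0\mu}$, whose lowest weight is $-\mu$. By Lemma 1(a), equation (1) at the point $-\rho$ involves only shifts $\nu\in-P_+$. By Lemma 1(b) it reads
$$\phi_{-\rho-\mu}+\sum_{\kappa\in P_+,\ \kappa<\mu}m^f_{-\kappa}(q^{-\rho})\,\phi_{-\rho-\kappa}=f\,\phi_{-\rho}.$$
Induct on $\mu$. ∎

Put $\Psi_\lambda=0$ for $\lambda\notin P_+$. Lemma 2(a) proves the uniqueness in part 1 of the Theorem. We have not yet shown that $\Psi$ is a solution.

## 3. Existence and orthogonality

We first turn $J$ into a solution on the whole lattice. Write $J_\beta=q^{|\beta|^2/2}z^\beta I_\beta$. Then $I_0=1$, and (2) becomes
$$(q^{|\beta|^2/2}z^\beta-1)\,I_\beta=\sum_{0\le\gamma<\beta}E_{\beta-\gamma}I_\gamma .$$
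By induction, $I_\beta$ expands in $\mathbb C[Q_+][[q]]$. The form is positive definite, so for every $\lambda\in P$ the series
$$\Phi_\lambda=z^\lambda J(q^\lambda)=\sum_{\beta\in Q_+}q^{(\lambda,\beta)+|\beta|^2/2}\,z^{\lambda+\beta}I_\beta$$
converges in $\mathcal L$. Multiply the coefficient of $x^\beta$ in $M_fJ=fJ$ by $z^\lambda q^{(\lambda,\beta)}$ and sum over $\beta$. This shows that $\Phi$ is a solution. The series also shows that
$$\Phi_\lambda\text{ involves only }z^\nu\text{ with }\nu\ge\lambda,\tag{6}$$
$$\Phi_\lambda\equiv z^\lambda\pmod{q^{n+1}}\quad\text{if all }\lambda_i\ge n\ge0.\tag{7}$$

Consider the solution $H_\lambda=z^\rho\Delta_+\Phi_\lambda$. The following lemma is the main step.

**Lemma 3.** *If $\lambda_i<0$, then $H_\lambda$ is $s_i$-invariant.*

*Proof.* We regard $J$ as a power series in $z^{\alpha_1},\dots,z^{\alpha_r}$. Since $z^\beta$ divides $J_\beta$, its coefficients are polynomials in $x$ over $\mathbb C((q))$, and its constant term is $1$. So we can write
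$$h(x)=\frac{J(x)}{J(q^{-\rho})}=\sum_{\gamma\in Q_+}h_\gamma(x)\,z^\gamma,\qquad h_\gamma\in\mathbb C((q))[x].$$
Put $h_\gamma=0$ for $\gamma\notin Q_+$.

*Step 1: symmetry of the ratio.* The series $\Phi_\lambda/\Phi_{-\rho}=z^{\lambda+\rho}h(q^\lambda)$ is $s_i$-invariant exactly when
$$h_\gamma(x)=h_{s_i\gamma-(\lambda_i+1)\alpha_i}(x)\quad\text{for all }\gamma\in Q\tag{8}$$
holds at $x=q^\lambda$. By Lemma 2(b), this is the case when all coordinates of $\lambda$ are negative.

Now fix $\lambda_i<0$ and set $x_i=q_i^{\lambda_i}$. Then (8) is a polynomial identity in the other variables $x_j$, and it holds whenever each $x_j$ lies in the infinite set $\{q_j^{-1},q_j^{-2},\dots\}$. So it holds for all values of the $x_j$. In particular, $\Phi_\lambda/\Phi_{-\rho}$ is $s_i$-invariant whenever $\lambda_i<0$.

*Step 2: the denominator.* It remains to prove $\Delta_+J(q^{-\rho})=1$, for then $H_\lambda=\Phi_\lambda/\Phi_{-\rho}$.

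Let $x^{(i)}$ be the point with $x_i=q_i^{-1}$ and $x_j=0$ for $j\ne i$. By Step 1 with $\lambda_i=-1$, the series $h(x^{(i)})$ is $s_i$-invariant.

Put $y=z^{\alpha_i}$. For $\beta=n\alpha_i$, the recursion (2) is that of $\mathfrak{sl}_2$, whose solution [FFJMM, §2.4] is
$$J_{n\alpha_i}=\prod_{k=1}^n\frac1{(1-q_i^{-k})(1-q_i^{-k}y^{-1})}.$$
Cauchy's identity, obtained by sorting partitions by their Durfee square, gives
$$J(x^{(i)})=\sum_{n\ge0}\frac{q_i^{n^2}y^n}{(q_i;q_i)_n\,(q_iy;q_i)_n}=\frac1{(q_iy;q_i)_\infty}.$$
Therefore
$$\Delta_+J(q^{-\rho})=h(x^{(i)})^{-1}\prod_{\alpha>0,\ \alpha\neq\alpha_i}(q_\alpha z^\alpha;q_\alpha)_\infty .$$
Both $h(x^{(i)})$ and the product are $s_i$-invariant and have constant term $1$. They thus lie in the ring of power series supported on $Q_+\cap s_iQ_+$, on which $s_i$ acts as an automorphism. Hence $\Delta_+J(q^{-\rho})$ is $s_i$-invariant.

This holds for every $i$. So the support of $\Delta_+J(q^{-\rho})$ is a $W$-stable subset of $Q_+$, and must be $\{0\}$. The constant term is $1$, as required. ∎

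**Proposition 4.** *The family $\Psi$ is a solution, and $(q)_\lambda\Psi_\lambda$ is $\lambda$-orthogonal for each $\lambda\in P_+$.*

*Proof.* Since $W$ acts $\mathcal R$-linearly on $\mathcal L$, the family $\operatorname{Alt}(H_\lambda)$ is a solution. By Lemma 3 it vanishes outside $P_+$. By Lemma 2(a) it equals $\Psi_\lambda\operatorname{Alt}(H_0)$.

By (7), $\operatorname{Alt}(H_0)\equiv\operatorname{Alt}(z^\rho)\pmod q$. Every anti-invariant Laurent polynomial is divisible by $\operatorname{Alt}(z^\rho)$. So $\operatorname{Alt}(H_0)=c\,\Delta$ for some $c\in1+q\,\mathbb C[P]^W[[q]]$, and
$$c\,\Delta\,\Psi_\lambda=\operatorname{Alt}(H_\lambda)\qquad(\lambda\in P).\tag{9}$$
As $\mathcal L$ is a domain, $\Psi$ is a solution.

We claim that $c$ does not depend on $z$. Put $B=(c\Delta_-)^{-1}\in\mathbb C[P][[q]]$. Dividing (9) by the $W$-invariant unit $c\Delta_+\Delta_-$ gives
$$\operatorname{Alt}(z^\rho)\,\Psi_\lambda=\operatorname{Alt}(z^\rho B\,\Phi_\lambda).$$
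Fix $n$, and write $B\equiv\sum_\nu B_\nu z^\nu\pmod{q^n}$, a finite sum with $B_\nu\in\mathbb C[q]$. Choose $\lambda$ with all $\lambda_i\geq n$, and with $\lambda+\nu$ dominant for every $\nu$ in this sum. By (7) and Weyl's formula,
$$\Psi_\lambda\equiv\sum_\nu B_\nu\,\chi_{\lambda+\nu}\pmod{q^n}.$$
By (5), $B_\nu\equiv0\pmod{q^n}$ unless $\nu\le0$. Since $n$ is arbitrary, $B$ involves only $z^\nu$ with $\nu\le0$. The same is then true of $c^{-1}=B\Delta_-$. But $c^{-1}$ is $W$-invariant, so it does not depend on $z$. This proves the claim.

By (6), $H_\lambda$ involves only $z^\nu$ with $\nu\ge\lambda+\rho$. Suppose $\mu$ is dominant and $z^{\mu+\rho}$ occurs in $\Delta\Psi_\lambda$. By (9), $w(\mu+\rho)\ge\lambda+\rho$ for some $w\in W$. Since $\mu+\rho\geq w(\mu+\rho)$, we get $\mu\ge\lambda$. Together with (5), this proves orthogonality. ∎

A formula of the shape (9) is obtained in [BF1, §4] by localization. There the vanishing outside $P_+$ comes from geometry; here it comes from Lemma 3. Reading orthogonality off such an expansion is a familiar use of Harish-Chandra series.

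## 4. Demazure characters

Let $\widehat{\mathfrak g}$ be the affine Kac–Moody algebra whose real roots are
$$b=\alpha+nd_\alpha\delta\qquad(\alpha\text{ a root of }\mathfrak g,\ n\in\mathbb Z).$$
For simply laced $\mathfrak g$ this is the untwisted affinization. For $B_r,C_r,F_4,G_2$ it is $D_{r+1}^{(2)},A_{2r-1}^{(2)},E_6^{(2)},D_4^{(3)}$ respectively. Its simple roots are the $\alpha_i$ and $\delta-\theta$, where $\theta$ is the highest short root. We identify $e^\delta=q$ and $e^\nu=z^\nu$.

For $\nu\in P$ and $b$ as above, put
$$\tilde\nu=\Lambda_0+\nu-\tfrac12|\nu|^2\delta,\qquad b(\nu)=\langle\tilde\nu,b^\vee\rangle=\langle\nu,\alpha^\vee\rangle+n,\qquad s_b\nu=\nu-b(\nu)\alpha .$$
A direct calculation gives
$$|s_b\nu|^2-|\nu|^2=2nd_\alpha\,b(\nu),\tag{10}$$
so the reflection $s_b$ sends $\tilde\nu$ to $\widetilde{s_b\nu}$. This defines the level one action of the affine Weyl group on $P$.

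Any two weights differing by a root are exchanged by some $s_b$, so the orbits are the cosets of $Q$. Since the level is positive, each orbit contains a unique $\nu$ with $\tilde\nu$ dominant. All its other elements are reached from this one by steps $\eta\mapsto s_a\eta$, with $a$ simple and $a(\eta)>0$.

Each $\tilde\nu$ is thus an extremal weight of an integrable highest weight module of level one. The Demazure module $V_\nu$ is generated by a vector of that weight under the Borel subalgebra of $\widehat{\mathfrak g}$. It is finite-dimensional. Let $C_\nu$ be its character. The two remaining quoted results are as follows.

**(B)** *For $\lambda\in P_+$, the module $D(\lambda)$ is isomorphic to $V_{w_0\lambda}$ up to a shift of grading. The module $\mathcal W(\lambda)$ is free over a graded polynomial algebra with Hilbert series $1/(q)_\lambda$, with fibre $D(\lambda)$ at the origin. Thus*
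$$\operatorname{ch}D(\lambda)=q^{|\lambda|^2/2}e^{-\Lambda_0}C_{w_0\lambda},\qquad \operatorname{ch}\mathcal W(\lambda)=\operatorname{ch}D(\lambda)/(q)_\lambda .$$

See [FL, Theorem A and Corollary B] and [CFK]. For the twisted case see [FK] and the account in [CI, §2].

**(C)** ([K, Theorem 8.2.9].) *If $\tilde\nu$ is dominant, then $C_\nu=e^{\tilde\nu}$. If $a$ is a simple root of $\widehat{\mathfrak g}$ and $a(\nu)>0$, then*
$$(1-e^a)\,C_{s_a\nu}=s_aC_\nu-e^aC_\nu .$$

### The Bruhat order

Let $\preceq$ be the order on $P$ generated by $\nu\prec s_b\nu$, for positive real roots $b$ with $b(\nu)>0$. Positive roots have $n\ge0$, so (10) gives
$$\nu\preceq\kappa\ \Longrightarrow\ |\nu|\le|\kappa|.\tag{11}$$

Fix a simple root $a$ with finite part $\alpha$. Write $s=s_a$, and let $\nu^*$ be the larger of $\nu$ and $s\nu$. We need two standard properties.

**(i)** *If $\nu\preceq\eta$, then $\nu^*\preceq\eta^*$.*

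It suffices to treat a generating relation $\nu\prec\eta=s_b\nu$. If $b=a$, then $\nu^*=\eta^*$. Otherwise $sb$ is positive and $(sb)(s\nu)=b(\nu)>0$, so $s\nu\prec s\eta$. Then both $\nu$ and $s\nu$ are $\preceq\eta^*$.

**(ii)** *Label the points $\eta$ of a string $\kappa+\mathbb Z\alpha$ by the integers $a(\eta)$. Then the string is ordered as*
$$0\prec2\prec-2\prec4\prec-4\prec\cdots\qquad\text{or}\qquad 1\prec-1\prec3\prec-3\prec\cdots .$$

Indeed, the root $a$ gives $k\prec-k$ for $k>0$. The positive root $d_\alpha\delta-a$ takes the value $1-a(\eta)$ at $\eta$, and gives $k\prec2-k$ for $k\le0$.

### Orthogonality

Let $\Pi=\prod_b(1-e^b)$, the product over all positive real roots. By Weyl's denominator formula, $\Pi=\pm z^\rho\Delta$. Say that $\kappa\in P$ *occurs* in a formal sum $\sum g_\xi e^\xi$ if $g_\xi\ne0$ for some $\xi\in\Lambda_0+\kappa+\mathbb Q\delta$.

The next lemma is a character-level analogue of the vanishing theorem of van der Kallen [vdK]. Its consequence, Proposition 6, is known from [Sa, I]. We give a direct proof.

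**Lemma 5.** *If $\kappa$ occurs in $\Pi C_\nu$, then $\nu\preceq\kappa$.*

*Proof.* If $\tilde\nu$ is dominant, then $\nu$ is the least element of $\nu+Q$, and the claim is clear. So assume the claim for $\nu$, let $a$ be simple with $a(\nu)>0$, and put $s=s_a$. We prove the claim for $s\nu=\nu^*$.

Write $\Pi=(1-e^a)\Pi'$. The formal sum $\Pi'$ is $s$-invariant, because $s$ permutes the positive real roots other than $a$. Put $u=\Pi'C_\nu$. By (C),
$$g:=\Pi C_\nu=u-e^au,\qquad g':=\Pi C_{s\nu}=su-e^au .$$
Let $\xi\in\Lambda_0+\kappa+\mathbb Q\delta$ and $m=a(\kappa)$. Then $g_\xi=u_\xi-u_{\xi-a}$ and $g'_\xi=u_{\xi-ma}-u_{\xi-a}$. Telescoping gives
$$g'_\xi=\sum_{j=0}^{-m}g_{\xi+ja}\quad(m\le0),\qquad\qquad g'_\xi=-\sum_{j=1}^{m-1}g_{\xi-ja}\quad(m>0).$$

Suppose $\kappa$ occurs in $g'$. Then some $\eta\in\kappa+\mathbb Z\alpha$ occurs in $g$, with $|a(\eta)|\le|m|$ if $m\le0$, and $|a(\eta)|\le m-2$ if $m>0$. In either case (ii) gives $\eta^*\preceq\kappa$. By assumption $\nu\preceq\eta$. Hence (i) gives $s\nu=\nu^*\preceq\eta^*\preceq\kappa$. ∎

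**Proposition 6.** *For $\lambda\in P_+$, the character $\operatorname{ch}D(\lambda)$ is $\lambda$-orthogonal.*

*Proof.* The module $D(\lambda)$ is a finite-dimensional graded $\mathfrak g$-module with weights $\le\lambda$. Its $\lambda$-weight space is spanned by the generator, in degree $0$. So
$$\operatorname{ch}D(\lambda)\in\chi_\lambda+\sum_{\mu<\lambda}\mathbb Z_{\ge0}[q]\,\chi_\mu.\tag{12}$$
Let $\mu<\lambda$ be dominant. Then
$$|\lambda|^2-|\mu|^2=|\lambda-\mu|^2+2(\lambda-\mu,\mu)>0.$$
By Lemma 5 and (11), $w_0\mu$ does not occur in $\Pi C_{w_0\lambda}$. By (B) and $\Pi=\pm z^\rho\Delta$, the coefficient of $z^{w_0\mu-\rho}=z^{w_0(\mu+\rho)}$ in $\Delta\operatorname{ch}D(\lambda)$ is zero. This series is $W$-anti-invariant, so the coefficient of $z^{\mu+\rho}$ is zero too. ∎

## 5. Proof of the Theorem

Part 1 follows from Lemma 2(a) and Proposition 4.

By Propositions 4 and 6, both $(q)_\lambda\Psi_\lambda$ and $\operatorname{ch}D(\lambda)$ are $\lambda$-orthogonal. By §1.4 they are equal. Dividing by $(q)_\lambda$ and using (B) gives $\Psi_\lambda=\operatorname{ch}\mathcal W(\lambda)$. Positivity follows from (12). ∎

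**Remark.** For $W$-invariant $g$, the coefficient of $z^{\mu+\rho}$ in $\Delta g$ is $|W|^{-1}$ times the constant term of
$$g(z)\,\chi_\mu(z^{-1})\prod_{\alpha}(z^\alpha;q_\alpha)_\infty ,$$
where the product is over all roots. This is Macdonald's scalar product at $t=0$. So Proposition 4 alone identifies $(q)_\lambda\Psi_\lambda$ with the Macdonald polynomial at $t=0$, which is the $q$-Hermite polynomial of [C]. Sections 2 and 3 therefore give the direct comparison with Cherednik's eigenfunctions requested in [BF1, BF3], with no use of Weyl or Demazure modules.
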